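# Block Piecemeal Telescope Array: Optimal Precision Exponent, Error Tolerance and Photon Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A piecemeal telescope array locates a point source from crude phase measurements on $K$ baselines. When every phase error is below $\pi/3$, the existing array gains a factor 2 in precision per baseline. We construct an array that gains a factor 3 under the same condition, which is optimal. More generally, for errors below $\pi/r$ with integer $r\ge3$, it compresses the angular uncertainty by a factor $2Kr^{-K}$, and no array can do better than $r^{-K}/2$. For arbitrary error bounds we identify the optimal gain with a subgroup Shannon capacity, and show that a gain of 2 survives for every error bound below $\pi/2$. We also find the exact asymptotic number of noisy single photons per bit of precision for preset measurements, and attain it with polynomial-time decoding.

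## I. Introduction

Long-baseline interference gives high angular precision even with weak light [1]. However, a baseline reports its phase only modulo $2\pi$, so several baselines are needed to locate a source in a wide field. The piecemeal array of Leng, Shen, Cao and Wang [2] uses $K$ baselines of doubling length. It obtains one bit per baseline and tolerates phase errors below $\pi/3$. A later extension [3] allows any integer length ratio $s$, but the tolerance falls to $\pi/(s+1)$. Here we show that this trade-off is not optimal. We replace single baselines by blocks of jointly decoded baselines, and call the result a *block piecemeal array*. Its advantage grows exponentially with $K$. We also prove matching limits for precision, error tolerance and photon number.

## II. Motivation, Difficulty, and Main Idea

Let the angle satisfy $0\le\theta<\bar\theta$. A baseline of length $L_k$ has phase $2\pi L_k\theta/\lambda$, which is observed with an error $e_k$. We assume only
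$$|e_k|<\delta\quad\text{for all }k. \tag{1}$$
All lengths are fixed before the observation. The compression factor is $\Delta=\Delta\theta/\bar\theta$, where $\Delta\theta$ is the largest possible error of the estimated angle. Let $\Delta_K(\delta)$ be its infimum over all arrays of $K$ baselines and all decoders. The optimal gain per baseline is
$$\rho(\delta)=\lim_{K\to\infty}\Delta_K(\delta)^{-1/K}.$$

The decoders of Refs. [2,3] need $|e_{k+1}-se_k|<\pi$. Equation (1) guarantees this exactly when $s\le\pi/\delta-1$. Thus the gain of such a geometric ladder is $\pi/\delta-1$ at best, even if real ratios are allowed. Geometric ladders are also standard in phase estimation [4,5] and multifrequency interferometry [6]. Work on the robust Chinese remainder theorem characterizes the trade-off between range and error for given moduli [7]. We know of no earlier determination of $\rho(\delta)$.

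For the photon cost, write $b=\ln(1/\Delta)$. Kitaev's analysis of the doubling ladder uses $O(b\log b)$ detections [4]. Svore, Hastings and Freedman [8] obtained $O(b\log^*b)$ with efficient decoding, and $O(b)$ with random settings and exponential-time decoding. They left the optimal constant undetermined. Related efficient routines occur in sparse Fourier transforms [9], also without sharp constants. With feedback and no noise, one detection per bit suffices asymptotically [10]. As in Ref. [2], we consider noisy measurements without feedback.

The difficulty in reaching gain $r$ at $\delta=\pi/r$ is the following. In a ladder of ratio $r$, each baseline must choose among $r$ phases spaced by $2\pi/r$. Its own error uses up the whole margin, so any error inherited from another baseline can cause a wrong choice. Decoding from the longest baseline downward [4,10] makes the inherited error small, but never zero.

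Our main idea is to let a block of $n$ baselines choose among a constant fraction of $r^n$ phase patterns. The patterns come from the circular-graph codes of Polak and Schrijver [11,12], and they leave a spare margin of order $r^{-n}$. Each decoded block reduces the inherited error enough to permit a next block of nearly twice the size. Only about $\log_2K$ blocks are needed, so the total loss is a factor $O(K)$.

Sec. III gives the array and its precision (Conclusion 1). Sec. IV gives the proof and treats all error bounds (Conclusion 2). Sec. V gives the photon cost (Conclusion 3).

## III. Block Piecemeal Array

The optical set-up of each baseline is that of Ref. [2]: two telescopes, a phase shifter, a 50:50 beam splitter and two detectors. We use the following notation.

1) $t=\theta/\bar\theta\in[0,1)$, $\ell=L\bar\theta/\lambda$ and $\beta=\delta/\pi$. We call $\ell$ the length.

2) $\|x\|$ is the distance from $x$ to the nearest integer. For a vector, it is the largest such distance among the components.

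3) $y$ is an observed phase divided by $2\pi$. Thus Eq. (1) reads $\|y-\ell t\|<\beta/2$.

Fix an integer $r\ge3$. Define $q_0=1$ and $q_n=rq_{n-1}-1$, so that
$$q_n=r^n-(1+r+\dots+r^{n-1})=\frac{(r-2)r^n+1}{r-1}>\frac{r^n}{2}. \tag{2}$$
A block of size $n$ has the multipliers
$$a_{n,i}=(r-2)r^i\quad(0\le i\le n-2),\qquad a_{n,n-1}=q_{n-1}.$$
Choose block sizes $n_1,\dots,n_J$ with sum $K-1$. Put $M_0=1$, $M_j=M_{j-1}q_{n_j}$ and $M=M_J$. We require
$$M_{j-1}\ge q_{n_j-1}\quad\text{for all }j. \tag{3}$$
The array consists of one longest baseline and $J$ blocks, with lengths
$$\ell_0=M-1,\qquad \ell_{j,i}=\frac{(M-1)\,a_{n_j,i}}{M_j}\quad(0\le i<n_j). \tag{4}$$

Let $y_0$ and $y_{j,i}$ be the observed values. Decoding starts from $z_0=y_0$. At step $j$, with $n=n_j$, find the digit $D_j\in\{0,\dots,q_n-1\}$ such that
$$\left\|y_{j,i}-\frac{a_{n,i}z_{j-1}}{M_j}-\frac{a_{n,i}D_j}{q_n}\right\|<\frac{q_{n-1}}{2q_n}\quad\text{for all }i, \tag{5}$$
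and set $z_j=z_{j-1}+M_{j-1}D_j$. Finally, reduce $z_J$ modulo $M$ to $\tilde z\in[-\frac12,M-\frac12)$ and output $\tilde\theta=\bar\theta\tilde z/(M-1)$.

**Theorem 1:** Let $r\ge3$ and $K\ge3$ be integers, and let $\delta=\pi/r$.

(a) Under Eq. (3), every step has exactly one solution, and
$$\Delta\le\frac1{2r(M-1)}.$$
Decoding takes $O(K^2)$ arithmetic operations for fixed $r$.

(b) Take the block sizes $1,2,3,5,9,\dots$, where $n_{j+1}=2n_j-1$ for $j\ge2$, and shorten the last block to make the sum $K-1$. Then Eq. (3) holds and $\Delta<2Kr^{-K}$.

(c) Every array of $K$ baselines, with any decoder, has $\Delta\ge r^{-K}/2$.

The proof is given in Sec. IV. For $r=3$ the numbers $q_n$ are $1,2,5,14,41,122,365,\dots$. The following table compares arrays at $\delta=\pi/3$.

| Array | Baselines | Compression factor |
|---|---|---|
| Doubling ladder [2] | 15 | $1/(6\times16384)$ |
| Blocks $1,2,3,5$ | 12 | $1/(6\times17079)$ |
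| Blocks $1,1,2,4,6$ | 15 | $1/(6\times299299)$ |

The first row credits the ladder with $2^{-K}/3$, which it attains under Eq. (1). This is slightly better than the value $2^{-(K+1)}$ stated in Ref. [2].

**Conclusion 1:** Optimal precision exponent. We have $\rho(\pi/r)=r$, while the geometric ladder gives $r-1$. The block array is within a factor $4K$ of the best possible array. For example, take $\lambda=380$ nm and a longest baseline of 1.07 km, as in Ref. [2]. All three arrays above then have precision 0.0122 mas. The ladder covers a field of 1.2 arcseconds with 15 baselines. The block array covers this field with 12 baselines, or 21.9 arcseconds with 15.

## IV. Fault Tolerance Property

Call $u\in[0,1)$ *ambiguous* if $\|\ell_ku\|<\beta$ for every baseline. Let $w>0$ be the supremum of the ambiguous values. They form an open subset of $[0,1)$, so each is strictly less than $w$.

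**Fact 1:** The best decoder for a given array has $\Delta=w/2$.

Indeed, two values of $t$ can produce the same data exactly when their distance is ambiguous. One of them then suffers an error of at least half this distance. Conversely, the values consistent with any data span an interval of length at most $w$, and we can output its midpoint.

The next fact is the distance property of the Polak–Schrijver code [11,12]. We include a short proof.

**Fact 2:** We have $0<a_{n,i}\le q_{n-1}$. For every integer $D\not\equiv0\pmod{q_n}$,
$$\max_i\|a_{n,i}D/q_n\|\ge q_{n-1}/q_n.$$

Equation (2) gives $(r-2)r^i=q_{i+1}-q_i$. This proves the first claim, and shows that $a_{n,n-1}\equiv-(r-2)r^{n-1}\pmod{q_n}$. Equation (2) also shows that $r$ and $r-2$ are coprime to $q_n$. Hence the fractional parts $f_i$ of $(r-2)r^iD/q_n$ lie in $(0,1)$ for $0\le i\le n$.

Suppose the second claim fails. Then $\|f_i\|\le(q_{n-1}-1)/q_n<1/r$ for all $i<n$. Let $x_i\in(-1/r,1/r)$ be congruent to $f_i$ modulo 1. If $x_i>0$, then $f_i=x_i$ and $f_{i+1}=rx_i$. If $x_i<0$, then $f_i=1+x_i$ and $f_{i+1}=1+rx_i$. In both cases $f_{i+1}-f_i=(r-1)x_i$, so
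$$f_n-f_0=(r-1)\sum_{i<n}x_i.$$
Since $1+r+\dots+r^{n-1}\equiv r^n\pmod{q_n}$, the sum equals $f_n-c$ for an integer $c$. Therefore $(r-1)c=f_0+(r-2)f_n$. The right side lies strictly between $0$ and $r-1$, a contradiction.

**Proof of Theorem 1:** (a) Put $z=(M-1)t$. The longest baseline gives $z=z_0+u_0+\xi$, with $u_0$ an integer and $|\xi|<1/(2r)$. Suppose inductively that
$$z=z_{j-1}+M_{j-1}u_{j-1}+\xi,\qquad u_{j-1}\in\mathbb Z.$$
With $n=n_j$, the true phases of block $j$, divided by $2\pi$, are
$$\frac{a_{n,i}z_{j-1}}{M_j}+\frac{a_{n,i}u_{j-1}}{q_n}+\frac{a_{n,i}\xi}{M_j}.$$
By Fact 2 and Eq. (3), the last term has magnitude less than $1/(2rq_n)$. For $D_j=u_{j-1}\bmod q_n$, the left side of Eq. (5) is therefore less than
$$\frac1{2r}+\frac1{2rq_n}=\frac{q_{n-1}}{2q_n}.$$
A second solution would contradict Fact 2 by the triangle inequality. So this digit is selected, and the induction continues with $u_j=(u_{j-1}-D_j)/q_n$.

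At the end, $z_J\equiv z-\xi\pmod M$. Since $z-\xi\in(-\frac12,M-\frac12)$, we obtain $\tilde z=z-\xi$. This proves the precision.

To find $D_j$ efficiently, put $x=(r-2)D_j/q_n\bmod1$. Each $r^ix$ is a multiple of $1/q_n$, so Eq. (5) confines it to a known closed arc $A_i$ of length at most $(q_{n-1}-1)/q_n<1/r$. Impose the conditions $r^ix\in A_i$ one after another on a real variable $x$ modulo 1.

Multiplication by $r$ is injective on each $A_i$. Thus the arcs surviving conditions $0,\dots,i$ have disjoint images under multiplication by $r^{i+1}$. Removing the complement of $A_{i+1}$ splits at most one of these images in two. At most $n$ arcs are ever present, and they are computed in $O(n^2)$ operations. The unique multiple of $1/q_n$ in the final arcs gives $D_j$.

(b) Equation (3) holds for $j=1,2$. If it holds for some $j\ge2$, then with $n=n_j$,
$$M_j\ge q_{n-1}q_n\ge q_{n-1}r^{n-1}\ge q_{2n-2}.$$
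So it holds for $j+1$. Shortening the last block preserves it.

The first $J-1$ blocks contain $2^{J-2}+J-2$ baselines, so $2^J<4K$. Using $q_1\ge2r/3$ and Eq. (2), we get
$$M\ge\tfrac43\,2^{-J}r^{K-1}>\frac{r^{K-1}}{3K}.$$
Also $M\ge4$, so $M-1\ge3M/4$. Part (a) now gives $\Delta<2Kr^{-K}$.

(c) At least $1/w$ of the values $t=0,w,2w,\dots$ lie in $[0,1)$. No two can produce the same data. The possible data of each fill a cube of volume $\beta^K$ in the unit torus. Hence $w\ge\beta^K$, and for every $\delta\le\pi$,
$$\Delta_K(\delta)\ge\tfrac12(\delta/\pi)^K. \tag{6}$$
∎

We now consider a general $\delta$. Given arrays with parameters $w_1$ and $w_2$, divide the lengths of the second by $w_1$ and combine them. The result has $w\le w_1w_2$. Hence the limit $\rho(\delta)$ exists by Fekete's lemma.

For $x\ge2$, define $\Theta_{\rm grp}(x)=\sup|G|^{1/d}$. The supremum runs over all $d$ and all finite subgroups $G$ of $(\mathbb R/\mathbb Z)^d$ whose nonzero elements satisfy $\|g\|\ge1/x$. This is the subgroup Shannon capacity of the circle graph, introduced by Buys, Polak and Zuiddam [12].

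**Theorem 2:** For $0<\delta<\pi/2$,
$$\sup_{x<\pi/\delta}\Theta_{\rm grp}(x)\le\rho(\delta)\le\inf_{x>\pi/\delta}\Theta_{\rm grp}(x).$$
Since $\Theta_{\rm grp}$ is monotone, $\rho(\delta)=\Theta_{\rm grp}(\pi/\delta)$ for all but countably many such $\delta$. For $\delta\ge\pi/2$, we have $\Delta_K(\delta)=1/2$ for every $K$.

The proof needs a fixed set of *anchor* baselines, which measure a fractional part accurately despite large errors.

**Fact 3:** For any $\beta<1/2$ and $\eta>0$, there are positive integers $Q,H$ with the following property. If $z$ is real and $\|hz/Q\|\le\beta$ for $h=1,\dots,H$, then $\|z\|\le\eta$.

To see this, choose $m$ with $\frac12-\frac1{2m}>\beta$ and put $Q=m!$. A point $\omega\in\mathbb R/\mathbb Z$ with $\|Q\omega\|\ge\eta$ has order greater than $m$, possibly infinite. Some positive multiple of it therefore lies within $1/(2m)$ of $1/2$. Thus the open sets $\{\omega:\|h\omega\|>\beta\}$ cover the compact set $\{\omega:\|Q\omega\|\ge\eta\}$. A finite subcover gives $H$. Now take $\omega=z/Q$.

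**Proof of Theorem 2:** *Lower bound.* Let the nonzero elements of $G$ have norm at least $\beta'>\beta$. Write $G$ as a direct sum of $c$ cyclic groups of orders $m_i$, generated by $\mathbf g_i/m_i$ with $\mathbf g_i\in\mathbb Z^d$. Choose $0<\eta<1/2$ with $\eta\sum_i|\mathbf g_i|_\infty\le\beta'-\beta$, and take $Q,H$ from Fact 3.

For a large integer $n$, put $T_0=1/2$ and $T_i=m_i^nT_{i-1}$. Use the anchor lengths $hT_i/Q$ for $1\le h\le H$ and $1\le i\le c$. For each $j=0,\dots,n-1$, also use as lengths the absolute values of the nonzero components of $\sum_i m_i^jT_{i-1}\mathbf g_i$. There are at most $dn+cH$ baselines.

Let $u$ be ambiguous and put $z_i=T_{i-1}u$. We prove by downward induction on $j$ that
$$\|m_i^jz_i\|\le\eta\,m_i^{j-n}\quad\text{for all }i. \tag{7}$$
For $j=n$ this is Fact 3. If it holds for $j+1$, then $m_i^jz_i=k_i/m_i+\xi_i$, with integers $k_i$ and $|\xi_i|\le\eta m_i^{j-n}$. Since $u$ is ambiguous,
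$$\Big\|\sum_ik_i\mathbf g_i/m_i\Big\|<\beta+\eta\sum_i|\mathbf g_i|_\infty\le\beta'.$$
This element of $G$ must be zero. Hence $m_i$ divides $k_i$ for all $i$, which proves Eq. (7).

Now take $j=0$. Since $0\le z_1<1/2$, we have $z_1\le\eta m_1^{-n}$, and so $z_2\le\eta<1/2$. Repeating this argument gives $T_cu\le\eta$, that is, $u\le2\eta|G|^{-n}$. Letting $n\to\infty$ yields $\rho\ge|G|^{1/d}$. In particular, $G=\{0,\frac12\}$ gives $\rho\ge2$.

*Upper bound.* Fix $x>\pi/\delta$, and put $\beta'=1/x$ and $\eta=\beta-\beta'$. Take $Q,H$ from Fact 3 for $\beta'$ and $\eta$. Consider an array of $K$ baselines with sufficiently small $w$. By Bertrand's postulate there is a prime $p>Q$ in $[1/(3w),1/w]$. Choose integers $a_k$ with $|a_k/p-w\ell_k|\le1/(2p)$. The points
$$\big((a_kQj/p)_{k\le K},\ (hj/p)_{h\le H}\big),\qquad j\in\mathbb Z,$$
form a subgroup of the torus of dimension $K+H$.

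Suppose such a point has norm less than $\beta'$. Fact 3 gives $Qj\equiv j'\pmod p$ with $|j'|\le\eta p$. Then $|j'|w<1$, and $\|\ell_kwj'\|<\beta'+\eta/2<\beta$ for all $k$. So $|j'|w$ is ambiguous. This forces $j'=0$, and hence $p$ divides $j$.

The subgroup therefore has order $p$ and is admissible, so $\Theta_{\rm grp}(x)\ge(3w)^{-1/(K+H)}$. Taking nearly optimal arrays with $K\to\infty$ proves the bound.

Finally, if $\beta\ge1/2$, all but finitely many $u$ are ambiguous. So $w=1$. ∎

**Conclusion 2:** A larger gain at every tolerable error level. For all $\delta<\pi/2$,
$$\pi/\delta-1<\lfloor\pi/\delta\rfloor\le\rho(\delta)\le\pi/\delta.$$
The upper bound is Eq. (6). The lower bound follows from Theorem 1 when $\pi/\delta$ is an integer. Otherwise it follows from Theorem 2, with the subgroup of order $\lfloor\pi/\delta\rfloor$ in the circle.

Thus one bit per baseline remains available for every $\delta<\pi/2$, at the cost of a number of anchors that depends only on $\delta$. The threshold $\pi/2$ is sharp. Shannon's group generated by $(\frac15,\frac25)$ [13] gives $\rho\ge\sqrt5$ for all $\delta<2\pi/5$, whereas the ladder gain tends to $1.5$ at that endpoint. Ref. [12] proves that $x-\Theta_{\rm grp}(x)\to0$ as $x\to\infty$. Hence $\rho(\delta)=\pi/\delta-o(1)$ as $\delta\to0$.

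## V. Performance with Noisy Single Photons

Detected photon $j$ uses a length $\ell_j$ and a phase shift $s_j$. Its outcome $Y_j=\pm1$ records which detector clicks. A scheme is *preset* if its list of settings, possibly random, is chosen independently of the outcomes. Given the earlier settings and outcomes and the present setting, we assume
$$\mathbb E\,Y_j=c_j+\operatorname{Re}\big(V_je^{\mathrm i(2\pi\ell_jt+s_j)}\big),\qquad \operatorname{Re}V_j\ge v, \tag{8}$$
with $c_j$ real and $|c_j|+|V_j|\le1$. The observer knows only $v\in(0,1]$. The noise parameters $c_j,V_j$ may depend arbitrarily on $j$, on $\theta$, and on earlier settings and outcomes. They may not depend on the random choices in the present or later settings.

For example, combine a Gaussian phase drift of variance $\sigma^2$ drawn anew for each photon, an unknown phase bias of at most $\delta<\pi/2$, and detector flipping rates $p_a,p_b<1/2$. Then Eq. (8) holds with $v=(1-p_a-p_b)e^{-\sigma^2/2}\cos\delta$.

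A scheme fails if $|\tilde\theta-\theta|>e^{-b}\bar\theta$. Define
$$C(v)=1-\sqrt{1-v^2}+\ln\frac{1+\sqrt{1-v^2}}2.$$

**Theorem 3:** Fix $v\in(0,1]$ and let $b\to\infty$.

(a) For every $\gamma>0$, there is a preset scheme using $N\le(1+\gamma)b/C(v)$ detected photons, with decoding time polynomial in $b$. For every angle and every noise obeying Eq. (8), its failure probability over settings and outcomes is $e^{-\Omega(b/\ln b)}$.

(b) Every preset scheme whose failure probability is at most $\epsilon$ for all angles and all such noise needs $N\ge(1-\epsilon-o(1))\,b/C(v)$.

**Fact 4:** Let $0<v<1$, let $\psi$ be a uniform phase, and suppose $\mathbb E[Y|\psi]=c+\operatorname{Re}(We^{\mathrm i\psi})$. With $\kappa=(1-\sqrt{1-v^2})/v$,
$$\mathbb E\ln(1+vY\cos\psi)=C(v)+\kappa(\operatorname{Re}W-v).$$

Indeed, $1+vY\cos\psi=|1+\kappa Ye^{\mathrm i\psi}|^2/(1+\kappa^2)$. Its logarithm is
$$-\ln(1+\kappa^2)-2\sum_{l\ge1}\frac{(-\kappa Y)^l}{l}\cos l\psi.$$
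In the sum, only $l=1$ has nonzero expectation. The result is $\kappa\operatorname{Re}W-\ln(1+\kappa^2)$, which is the stated expression.

Taking $c=0$ and $W=v$ shows that $C(v)$ is the mutual information, in nats, between a uniform phase and one outcome. By continuity this also holds at $v=1$.

**Proof of Theorem 3:** (a) We combine the anchors of Fact 3 with random settings as in Ref. [8], Forney's concatenation [14], and Chinese remaindering with errors [15]. Choose $0<\eta<1/4$ so small that $v'=v-2\pi\eta$ and $R=C(v')-6\eta$ are positive and
$$(1+4\eta)/R<(1+\gamma)/C(v).$$
Here we put $M=\lceil e^b\rceil$ and $z=Mt$. All phase shifts are independent and uniform.

*Step 1, find the fractional part of $z$.* Take $Q,H$ from Fact 3 for $\eta$ and $\beta=\arccos(v/4)/\pi$. Detect $\lceil b/\ln b\rceil$ photons at each length $hM/Q$, for $1\le h\le H$.

On a baseline of phase $\phi$, the variable $2Y_je^{-\mathrm is_j}$ has conditional mean $V_je^{\mathrm i\phi}$. By Azuma's inequality, its sample mean times $e^{-\mathrm i\phi}$ has real part at least $v/2$, except with probability $e^{-\Omega(b/\ln b)}$. The modulus is at most 2. So the argument of the sample mean is within $\pi\beta$ of $\phi$.

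Choose any value of $z$ modulo $Q$ that agrees with all $H$ measured phases to this accuracy, and let $\tau$ be its fractional part. This search involves a bounded number of intervals. Fact 3 gives
$$z=n+\tau+\xi,\qquad |\xi|\le\eta,$$
for an integer $n$ with $-1\le n\le M$. We condition on the data of a successful Step 1.

*Step 2, find residues of $n$.* Take successive primes in $[2b,4b]$ until their product $P$ exceeds $M^{1+4\eta}$. The prime number theorem makes this possible for large $b$. It takes $J=O(b/\ln b)$ primes, and $\ln P=(1+4\eta)b+O(\ln b)$.

For each prime $p$, detect $m=\lceil\ln p/R\rceil$ photons. Photon $j$ uses the length $a_jM/p$, with $a_j$ independent and uniform in $\{1,\dots,p\}$. Select the residue $n'$ modulo $p$ that maximizes
$$S(n')=\sum_j\ln\big(1+v'Y_j\cos\psi_j(n')\big),\qquad \psi_j(n')=\frac{2\pi a_j(n'+\tau)}p+s_j.$$

Given the past and $a_j$, the phase $\psi_j(n)$ is uniform. The outcome has the form in Fact 4, with $W_j=V_je^{2\pi\mathrm ia_j\xi/p}$. We have $|W_j-V_j|\le2\pi\eta$, so $\operatorname{Re}W_j\ge v'$. Each term of $S(n)$ thus has conditional mean at least $C(v')$. The terms are bounded because $v'<1$. Azuma's inequality gives $S(n)>m(C(v')-\eta)$, except with probability $e^{-\Omega(m)}$.

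For $n'\not\equiv n\pmod p$, put $\alpha_j=2\pi a_j(n'-n)/p$. Then $e^{-\mathrm i\alpha_j}$ has mean zero, and $V_j$ does not depend on $a_j$. Given the past,
$$\mathbb E\big[1+v'Y_j\cos\psi_j(n')\big]=1+\frac{v'}2\operatorname{Re}\mathbb E\big[(W_j-V_j)e^{-\mathrm i\alpha_j}\big]\le1+\pi\eta.$$
Thus $\mathbb Ee^{S(n')}\le e^{\pi\eta m}$. By Markov's inequality, the probability that any wrong residue reaches $m(C(v')-\eta)$ is at most
$$p\,e^{-m(C(v')-5\eta)}\le e^{-\eta m}.$$
So each residue is wrong with probability at most $\epsilon_1=o(1)$, whatever happened for the earlier primes.

*Step 3, correct the wrong residues.* The probability of more than $\eta b/\ln(4b)$ wrong residues is at most
$$2^J\epsilon_1^{\eta b/\ln(4b)}=e^{-\Omega(b/\ln b)}.$$
Otherwise, the product $F$ of the affected primes is at most $e^{\eta b}$. Let $X\in[0,P)$ be the integer having the selected residues. Then $X-n=gP/F$ for an integer $g$, and for large $b$,
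$$\left|\frac XP-\frac gF\right|\le\frac MP<\frac12e^{-2\eta b}.$$
Distinct fractions with denominators at most $e^{\eta b}$ differ by at least $e^{-2\eta b}$. So $g/F$ is the only such fraction this close to $X/P$. By Legendre's criterion it is a convergent of the continued fraction of $X/P$, and Euclid's algorithm finds it.

We recover $n=X-gP/F$ and output $\tilde t=(n+\tau)/M$. Its error is at most $\eta/M<e^{-b}$. The photon number is at most
$$H\lceil b/\ln b\rceil+\frac{\ln P}R+J=\frac{(1+4\eta)b}R+o(b).$$
The scores contain $O(b^2)$ terms in total, so decoding takes polynomial time.

(b) Take $c_j=0$ and $V_j=v$, and let $t$ be uniform. Success has probability at least $1-\epsilon$. It would have probability at most $2e^{-b}$ if $\tilde t$ were independent of $t$. Fano's inequality therefore gives
$$I(t;\tilde t)\ge(1-\epsilon)(b-\ln2)-\ln2.$$

Now condition on the list of settings, which is independent of $t$. Divide $[0,1)$ into $\lceil b^2\rceil$ equal cells, and let $Z$ be the cell containing $t$. The outcomes are independent given $t$, so
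$$I(t;Y_1,\dots,Y_N)\le\ln\lceil b^2\rceil+\sum_jI(t;Y_j|Z).$$

If $\ell_j<b$, the click probability varies by at most $\pi/b$ within a cell. Then $I(t;Y_j|Z)=o(1)$, by uniform continuity of the binary entropy.

If $\ell_j\ge b$, bound $I(t;Y_j|Z)$ by $\ln2$ minus the entropy of $Y_j$ given $t$. This is the average over $t$ of a function with values in $[0,\ln2]$, period $1/\ell_j$, and mean $C(v)$ over a period. It is at most $C(v)+(\ln2)/b$.

These bounds are uniform in the settings. Hence $I(t;\tilde t)\le N(C(v)+o(1))+O(\ln b)$, which proves (b). ∎

**Conclusion 3:** Optimal photon cost. With preset settings and vanishing failure probability, one bit of angular precision costs exactly $\ln2/C(v)$ detected photons asymptotically. This is about 2.26 photons without noise, and 7.93 photons for Gaussian drift with $\sigma=\pi/3$. Requiring efficient decoding does not raise this constant. Neither does allowing the noise to vary in time within Eq. (8).

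## VI. Block Array with a Reference Object

Suppose the target is separated from a reference star by $\Gamma=\Gamma_0+\theta_T$, with $\Gamma_0$ known. Take the baselines perpendicular to the reference direction. In the small-angle approximation of Ref. [2], the differential phase minus a known term is
$$\frac{2\pi L_k}\lambda\cos\Gamma_0\sin\theta_T.$$
This is proportional to $L_k$. Theorems 1 and 2 therefore apply with $\theta=\cos\Gamma_0\sin\theta_T$, where $e_k$ is now the error of the differential phase.

The lengths in Eq. (4) need not be exact. To first order, a length error $\delta L_k$ contributes $2\pi\Gamma\,\delta L_k/\lambda$ to $e_k$ [3]. If this is the only error, Theorem 1 allows $|\delta L_k|<\lambda/(2r\Gamma)$. For $r=3$, $\lambda=380$ nm and $\Gamma=1$ arcsecond, this is about 13 mm.

## VII. Discussion

Joint decoding of blocks raises the gain per baseline from $r-1$ to the optimal value $r$ at error bound $\pi/r$. Anchor baselines extend the improvement to every error bound below $\pi/2$. They also turn the continuous angle into a discrete message, which gives an efficient scheme with the optimal photon constant.

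The results concern a monochromatic point source, as in Ref. [2]. At a fixed longest baseline, Theorem 1 widens the field or saves baselines, while the absolute precision stays the same. Theorem 3 is asymptotic and uses a different array, with $O(b)$ lengths. Its lower bound does not cover feedback, interference among more than two telescopes, or joint measurements on several photons. It remains open whether the factor $K$ in Theorem 1 can be removed. By Theorem 2, evaluating $\rho(\delta)$ at general $\delta$ amounts to the open problem of evaluating $\Theta_{\rm grp}$.
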